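\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\LA}{\langle}
\newcommand{\RA}{\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

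\begin{document}

\title{Instantons on the Bryant-Salamon spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three of the four Bryant-Salamon spaces with holonomy $\G_2$ or $\Spin(7)$ are vector bundles over a 4-manifold. We prove that an instanton on any of these three, whose curvature in the fiber directions is at most $\eps r^{-2}$ near infinity, is the pullback of an anti-self-dual connection on the base. The compact gauge group is arbitrary, and $\eps$ does not depend on the bundle. Hence each pullback is the only instanton with its limit at infinity. The same gap holds on the links, so the anti-self-dual moduli spaces account for entire components of the instanton moduli spaces of the squashed 7-sphere and of the nearly K\"ahler twistor spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
A connection $A$ over a $\G_2$-manifold $(Y^7,\phi)$ or a $\Spin(7)$-manifold $(Y^8,\Phi)$ is an \emph{instanton} if
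\[
*(\phi\wedge F_A)=-F_A \qquad\text{or}\qquad *(\Phi\wedge F_A)=-F_A,
\]
respectively. The program of Donaldson and Thomas \cite{dt} asks for an understanding of the moduli spaces of solutions, but very few of these spaces are known in their entirety. The best understood cases have reduced holonomy. Lewis \cite{lewis} showed that if a bundle over a compact Calabi-Yau 4-fold carries a Hermitian-Yang-Mills connection, then it carries no other kind of $\Spin(7)$-instanton, and Wang \cite{wang} identified the moduli spaces on products with a circle. Madnick and Windes \cite{mw} have an analogue of Lewis's theorem for asymptotically conical hyperk\"ahler manifolds, under hypotheses on the rates of decay.

For holonomy exactly $\G_2$ or $\Spin(7)$, the basic test cases are the four complete metrics of Bryant and Salamon \cite{bs}. What is known about their instantons falls into two parts; see Lotay and Oliveira \cite{lo} for a survey of the $\G_2$ case. First, there are constructions and classifications of solutions with a large symmetry group, due to Clarke \cite{clarke}, Oliveira \cite{oliveira}, Clarke and Oliveira \cite{co}, and Stein and Turner \cite{st}, among others. Second, Driscoll \cite{driscoll} and Ghosh \cite{ghosh} have developed the local theory of the moduli space with a fixed limit at infinity. The uniqueness theorems derived from this theory, in \cite{driscoll} for $\R^7$ and in \cite{st} for the spinor bundle of $S^3$, apply only to unobstructed instantons. The problem is to determine such moduli spaces with no assumption of symmetry or unobstructedness.

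We solve this problem for an infinite class of limits. Three of the Bryant-Salamon spaces are vector bundles $\pi:Y\to X$ over a 4-manifold, and each is asymptotic to the cone over a sphere bundle $N\to X$:
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
Y & X & \text{holonomy} & N\\ \hline
\mathcal{S}^+(S^4) & S^4 & \Spin(7) & \text{squashed } S^7\\
\Lambda^2_+(S^4) & S^4 & \G_2 & \text{nearly K\"ahler } \C\P^3\\
\Lambda^2_+(\overline{\C\P}{}^2) & \overline{\C\P}{}^2 & \G_2 & \text{nearly K\"ahler } \mathbb{F}_{1,2}
\end{array}
\end{equation}
(Many authors give $X$ the opposite orientation.) Any anti-self-dual (ASD) connection on $X$ pulls back to an instanton on $Y$, and also to one on $N$ \cite{bo,popov}. These instantons exist with arbitrarily large charge, and most of them have no symmetry. The question is whether anything else has the same behavior at infinity.

\subsection{Summary}
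Fix a compact Lie group $G$ and an invariant inner product on its Lie algebra. For a connection over $Y$ or $N$, let $F^v_A$ consist of all components of the curvature having at least one leg tangent to the fibers of $\pi$. Let $r$ be the distance from the zero section of $Y$.

\begin{thm}\label{thm:main}
There exists $\eps>0$, depending only on $G$ and its inner product, with the following property. Let $Y$ be one of the spaces in \eqref{table}, and let $A$ be a smooth instanton on a $G$-bundle over $Y$. If
\[
\limsup_{r\to\infty}\, r^2|F_A^v|<\eps,
\]
then $A$ is isomorphic to the pullback of an ASD connection on $X$.
\end{thm}

Nothing is assumed about the topology of the bundle, the horizontal curvature, or the existence of a limit. The exponent is optimal and the constant cannot be arbitrary; see Example \ref{ex:clarke}. There is a companion statement on the links.

\begin{thm}\label{thm:link}
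There exists $\eps>0$, with the same dependence, such that any instanton on one of the links $N$ in \eqref{table} with $\sup|F_A^v|<\eps$ is isomorphic to the pullback of an ASD connection on $X$.
\end{thm}

On the squashed sphere, Singhal \cite[Theorem 4.8]{singhal} showed that the deformations of the canonical connection all come from the charge-one moduli space on $S^4$. For the canonical connections on the nearly K\"ahler links, see Charbonneau and Harland \cite{ch}. Theorem \ref{thm:link} covers every charge and gauge group, including reducible connections. Its analogue for the round 7-sphere is false: Waldron \cite{waldron} showed that there the pullback of an irreducible ASD connection has three times as many infinitesimal deformations as the original.

We say that an instanton on $Y$ is \emph{asymptotic} to an instanton $A_\infty$ on $N$ if its restrictions to the level sets of $r$ converge to $A_\infty$ in $C^1(N)$, in some gauge. No rate is required. Let $\scrM(N)$ be the space of isomorphism classes of instantons on $N$, with the $C^1$ topology.

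\begin{cor}\label{cor:moduli}
Let $Y$, $X$ and $N$ be as in \eqref{table}.
\begin{enumerate}
\item[(a)] For every ASD connection $B$ on $X$, there is exactly one instanton on $Y$ asymptotic to $\pi^*B$, up to isomorphism.
\item[(b)] Pullback maps the ASD moduli space of $X$ injectively onto an open and closed subset of $\scrM(N)$.
\item[(c)] An instanton on $Y$ whose limit lies in the same component of $\scrM(N)$ as a pullback is itself a pullback.
\end{enumerate}
\end{cor}

For the classical groups, all of these instantons are therefore given by the ADHM construction \cite{adhm} when $X=S^4$; for $\overline{\C\P}{}^2$, see Buchdahl \cite{buchdahl}.

In \S\ref{sec:conventions}--\ref{sec:equations} we write all three instanton equations as a single evolution equation over the principal bundle of the fibration. In \S\ref{sec:vertical} we prove the main estimate, Theorem \ref{thm:estimate}. It bounds the vertical curvature of a connection on $N$, when this is small, by the error in the instanton equation. We split the connection into vertical and horizontal parts, use the spectrum of the fiber on the first, and square a Fueter-type operator on the second. This technique is due to Waldron \cite[\S5]{waldron}, for the linearized equation on the round sphere. Here the two parts are paired so that all horizontal derivatives cancel, which makes the estimate independent of the charge.

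In \S\ref{sec:monotonicity} we study a boundary integral $T$ of Chern-Weil type. It is eventually positive unless the instanton is a pullback, by an argument of the kind used in \cite{lewis,wang,mw}. In \S\ref{sec:global} we show that, under the hypothesis of Theorem \ref{thm:main}, a positive $T$ would have to be both bounded and polynomially growing.

\section{Conventions}\label{sec:conventions}

\subsection{The principal bundle}
Give $X$ its standard Einstein metric $g_X$, scaled to have scalar curvature $48$. With the orientations in \eqref{table}, the self-dual Weyl curvature vanishes. We distinguish two cases.

\smallskip
\noindent\emph{Case A.} Here $M=S^7\to S^4$ is the Hopf bundle, $Y=M\times_{\Sp(1)}\H$, and $N=M$.

\noindent\emph{Case B.} Here $M\to X$ is the $\mathrm{SO}(3)$-frame bundle of $Y=\Lambda^2_+(X)$, and $N$ is the twistor space.
\smallskip

Every projection to $X$ is denoted by $\pi$. Whenever the indices $i,j,k$ occur together, they form a cyclic permutation of $1,2,3$, and $\sum$ runs over $i$.

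The Levi-Civita connection gives a horizontal distribution $H\subset TM$ and connection forms $\zeta_i$, with dual vertical fields $\xi_i$. There are also tautological horizontal 2-forms $\omega_i$, which in a suitable oriented orthonormal coframe of $H$ are
\[
\omega_1=h^{01}+h^{23},\qquad \omega_2=h^{02}-h^{13},\qquad \omega_3=h^{03}+h^{12}.
\]
Abbreviate $\zeta_{jk}=\zeta_j\wedge\zeta_k$ and $\nu=\zeta_1\wedge\zeta_2\wedge\zeta_3$. The structure equations are the 3-Sasakian ones:
\begin{equation}\label{structure}
d\zeta_i=2\zeta_{jk}+2\omega_i,\qquad d\omega_i=2(\zeta_j\wedge\omega_k-\zeta_k\wedge\omega_j).
\end{equation}
Norms on $M$ refer to the metric $\sum\zeta_i^2+g_X$, whose fibers are unit spheres $S^3$ or their quotients $\R\P^3$. We orient $M$ by $\vol_M=\nu\wedge\vol_H$, and write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2(M)$ norm and inner product. From \eqref{structure},
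\begin{equation}\label{dtheta}
d\nu=2\sum\zeta_{jk}\wedge\omega_i,\qquad
d\sum\zeta_i\wedge\omega_i=12\,\vol_H-2\sum\zeta_{jk}\wedge\omega_i .
\end{equation}
Define $I_i$ on $H\cong H^*$ by $\omega_i(v,w)=\LA I_iv,w\RA$. Then $I_iI_j=I_k$, and for horizontal 1-forms $b,b'$ we have
\begin{equation}\label{wedge}
\omega_i\wedge b\wedge b'=\LA I_ib,b'\RA\,\vol_H .
\end{equation}
In Case B, $N$ is the quotient of $M$ by the circle generated by $\xi_1$. Connections over $N$ will always be pulled back to $M$.

\subsection{Components of the curvature}
For a connection over $M$ with curvature $F$, set
\[
P_i=F(\xi_j,\xi_k),\qquad \gamma_i=(\iota_{\xi_i}F)|_H,\qquad S_i=\LA\omega_i,F\RA,\qquad \Gamma=\sum I_i\gamma_i .
\]
Thus $P$ and $\gamma$ make up $F^v$, and $S$ is the self-dual part of the horizontal curvature. In Case B, a connection over $N$ has $\iota_{\xi_1}F=0$, so
\begin{equation}\label{caseB}
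P_2=P_3=0,\qquad\gamma_1=0.
\end{equation}
We identify a triple such as $P$ with the vertical 1-form $\sum P_i\zeta_i$.

\begin{lemma}\label{lemma:algebra}
Let $a=a_V+a_H$ be a 1-form with values in the adjoint bundle. Then
\begin{align}
\vol_H\wedge\LA a\wedge F\RA&=\LA a_V,P\RA\,\vol_M,\label{alg1}\\
\sum\zeta_{jk}\wedge\omega_i\wedge\LA a\wedge F\RA&=\big(\LA a_V,S\RA+\LA a_H,\Gamma\RA\big)\vol_M,\label{alg2}\\
\sum\zeta_i\wedge\omega_i\wedge\LA F\wedge F\RA&=\big(2\LA P,S\RA+|\gamma|^2-|\Gamma|^2\big)\vol_M.\label{alg3}
\end{align}
\end{lemma}

\begin{proof}
Write $F=\sum P_i\zeta_{jk}+\sum\zeta_i\wedge\gamma_i+F_H$. The first two identities follow from \eqref{wedge}. The part of $\LA F\wedge F\RA$ with two vertical legs is
\[
2\sum\zeta_{jk}\wedge\big(\LA P_i,F_H\RA-\LA\gamma_j\wedge\gamma_k\RA\big),
\]
so the left side of \eqref{alg3} is $2\LA P,S\RA-2\sum\LA I_i\gamma_j,\gamma_k\RA$ times $\vol_M$. It remains to note that
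\begin{equation}\label{square}
|\Gamma|^2=|\gamma|^2+2\sum\LA I_i\gamma_j,\gamma_k\RA ,
\end{equation}
which holds for any triple of horizontal 1-forms.
\end{proof}

\section{The instanton equations}\label{sec:equations}

Given $\kappa>0$, we write
\[
U=P-\kappa S,\qquad R=\|U\|^2+\kappa\|\Gamma\|^2 .
\]

\subsection{The links}
For $a,v>0$, the $\G_2$-structure and dual 4-form
\begin{equation}\label{phiav}
\phi_{a,v}=a^3\nu-av^2\sum\zeta_i\wedge\omega_i,\qquad
\psi_{a,v}=v^4\vol_H-a^2v^2\sum\zeta_{jk}\wedge\omega_i
\end{equation}
induce the metric $a^2\sum\zeta_i^2+v^2g_X$. By \eqref{alg1} and \eqref{alg2}, in this metric
\begin{equation}\label{curlF}
*(\psi_{a,v}\wedge F)=a^{-1}(U-\Gamma),\qquad\text{where }\kappa=a^2/v^2.
\end{equation}
The squashed nearly parallel structure on $S^7$ has $\kappa=1/5$ (see \cite{fkms} or the Appendix). So in Case A, the instantons on $N$ are the solutions of
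\begin{equation}\label{static}
U=0,\qquad\Gamma=0
\end{equation}
with $\kappa=1/5$.

In Case B, the nearly K\"ahler metric on $N$ is $\frac12(\zeta_2^2+\zeta_3^2)+g_X$ up to scale, with fundamental form $\omega_1-\frac12\zeta_{23}$. Its instantons are the Hermitian-Yang-Mills connections. The trace condition reads $P_1=\frac12S_1$, and the vanishing of $F^{0,2}$ reads $S_2=S_3=0$ and $\Gamma=0$. By \eqref{caseB}, this is \eqref{static} with $\kappa=1/2$.

\subsection{The Bryant-Salamon spaces}
We have $Y\setminus X=(0,\infty)\times N$. Let $s$ be the norm on the fibers of $Y$ in Case A, and its square root in Case B. Using radial parallel transport, we regard a connection on $Y\setminus X$ as a path $A_s$ of connections on $N$.

\begin{prop}\label{prop:flow}
A connection on $Y$ is an instanton if and only if
\begin{equation}\label{flow}
s\,\frac{\partial A_s}{\partial s}=U-\Gamma
\end{equation}
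on $(0,\infty)\times M$, where
\begin{equation}\label{kappa}
\kappa(s)=\frac{s^2}{5(1+s^2)}\ \text{ in Case A},\qquad
\kappa(s)=\frac{s^4}{2(1+s^4)}\ \text{ in Case B}.
\end{equation}
In Case B, the equation includes the constraint $U_1=0$.
\end{prop}

\begin{proof}
In Case A, the structure of \cite{bs} is
\begin{equation}\label{spin7}
\Phi=-p\,ds\wedge\phi_{ps,v}+\psi_{ps,v},\qquad p^2=\tfrac15(1+s^2)^{-2/5},\qquad v^2=(1+s^2)^{3/5},
\end{equation}
with $Y$ oriented by $\Phi^2$. The instanton equation is $p^{-1}\partial_sA_s=*(\psi_{ps,v}\wedge F_{A_s})$. Now apply \eqref{curlF} with $a=ps$.

In Case B, put $\rho=s^2$ and identify $(\rho,m)\in(0,\infty)\times M$ with the point $\rho\,\omega_1(m)$ of $Y$. The structure of \cite{bs} is
\begin{equation}\label{g2}
\begin{gathered}
\phi=e^{123}-v^2\sum e^i\wedge\omega_i,\qquad (e^1,e^2,e^3)=(u\,d\rho,\,-2u\rho\,\zeta_3,\,2u\rho\,\zeta_2),\\
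u^2=\tfrac18(1+\rho^2)^{-1/2},\qquad v^2=(1+\rho^2)^{1/2}.
\end{gathered}
\end{equation}
This has the same pointwise form as \eqref{phiav}. If $e_i$ is the vertical frame dual to $e^i$, the instanton equation therefore says that
\[
F(e_j,e_k)=v^{-2}S_i,\qquad\sum I_i(\iota_{e_i}F)|_H=0.
\]
Let $\kappa=4u^2\rho^2/v^2$, which agrees with \eqref{kappa}. The first three equations become
\[
P_1=\kappa S_1,\qquad 2\rho\,\partial_\rho A(\xi_2)=-\kappa S_2,\qquad 2\rho\,\partial_\rho A(\xi_3)=-\kappa S_3 .
\]
Since $I_3\gamma_2-I_2\gamma_3=I_1\Gamma$, the last becomes $2\rho\,\partial_\rho A|_H=-\Gamma$. With \eqref{caseB} and $2\rho\,\partial_\rho=s\,\partial_s$, this is \eqref{flow}.
\end{proof}

In both cases, the function $v$ and the lengths of the fibers of $\{s\}\times N$ are comparable to $r$ for large $r$. Moreover, \eqref{flow} expresses $\kappa S$ in terms of components of $F^v$. Hence an instanton on $Y$ satisfies
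\begin{equation}\label{compare}
|P|+|\gamma|+|S|\le C\,r^2|F_A^v|\qquad(r\ge1),
\end{equation}
where the left side is measured on $M$ and the right side on $Y$.

\begin{example}\label{ex:clarke}
In Case A, take $A_s=f(s)\sum\zeta_i\,\tau_i$ with $\tau_i\in\mathfrak{su}(2)$ and $[\tau_j,\tau_k]=2\tau_i$. Then $P=2f(1+f)\tau$, $S=4f\tau$ and $\gamma=0$, so \eqref{flow} reads
\[
sf'=2f(1+f-2\kappa).
\]
The solutions with $f\sim-cs^2$ at the origin, for $c>0$, tend to $-3/5$ at infinity. These are the instantons of \cite{clarke,co}. For them, $r^2|F^v|$ has a finite positive limit. The instantons of Oliveira \cite{oliveira} play the same role in Case B.
\end{example}

\section{The vertical estimate}\label{sec:vertical}

Throughout this section, $C$ denotes a constant depending only on $G$ and its inner product.

\subsection{Operators along the fibers}
Let $B$ be any connection on a $G$-bundle over $X$. On $M$, all derivatives are coupled to $\pi^*B$. The Lie derivatives $\scrL_i$ along $\xi_i$ commute with $d$ and preserve horizontal and vertical forms. A form is \emph{invariant} if all three annihilate it. For a section $h$, let $d_Hh$ be the horizontal part of $dh$.

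For a triple $f$ of sections of the adjoint bundle and a horizontal 1-form $\beta$, define
\[
(\curl f)_i=\xi_jf_k-\xi_kf_j+2f_i,\qquad Df=\sum I_i\,d_Hf_i,\qquad \scrF\beta=\sum I_i\,\scrL_i\beta .
\]
The operator $\curl$ is $*d$ on the fibers. We call $f$ \emph{coclosed} if $\sum\xi_if_i=0$. On coclosed 1-forms on the unit 3-sphere, the eigenvalues of $*d$ are the integers $m$ with $|m|\ge2$, and the multiplicity of $m$ is $m^2-1$.

The eigenspace with $m=2$ consists of the triples that are constant along the fibers. The eigenspace with $m=-2$ consists of the invariant forms, since invariance gives $\xi_jf_k=-\xi_kf_j=-2f_i$. In particular, it contains the triple
\[
\sigma_i=\LA\omega_i,\pi^*F_B\RA .
\]

\begin{lemma}\label{lemma:operators}
\begin{enumerate}
\item[(a)] The operator $\scrF$ is self-adjoint on each fiber, and $\scrF(\scrF-2)=-\sum\scrL_i^2$. Its eigenvalues have the form $m+2$, with $m\ge1$ or $m\le-2$. Its kernel consists of the invariant forms.
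\item[(b)] If $f$ is coclosed, then $\scrF Df=D(\curl f+2f)$.
\item[(c)] The formal adjoint of $D$ is given by $(D^*\beta)_i=-\LA\omega_i,d\beta\RA$.
\item[(d)] We have
\[
\|Df\|^2=\|d_Hf\|^2-4(f,\curl f-2f)-2\sum(f_j,[\sigma_i,f_k]).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{structure},
\[
[\scrL_j,\scrL_k]=-2\scrL_i,\qquad[\scrL_i,I_i]=0,\qquad[\scrL_j,I_k]=-[\scrL_k,I_j]=-2I_i .
\]
The middle relation shows that $\scrF$ is self-adjoint. For any horizontal 1-forms $Z_1,Z_2,Z_3$, these relations give
\begin{equation}\label{FZ}
\scrF\sum I_iZ_i=-\sum\scrL_iZ_i+\sum I_i(\scrL_jZ_k-\scrL_kZ_j)+4\sum I_iZ_i .
\end{equation}
Taking $Z_i=\scrL_i\beta$ gives the identity in (a). The Casimir operator $-\sum\scrL_i^2$ has eigenvalues $n(n+2)$, with $n\ge0$ an integer. For $n\ge1$, it follows that $\scrF$ has eigenvalues among $-n$ and $n+2$. For $n=0$, the form is invariant and $\scrF$ vanishes on it. This proves (a). Taking $Z_i=d_Hf_i$ in \eqref{FZ} gives (b).

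The form $d(\nu\wedge\omega_i)=4\zeta_{jk}\wedge\vol_H$ has zero wedge product with any horizontal 1-form. Thus Stokes's theorem and \eqref{wedge} give
\begin{equation}\label{parts}
(I_i\,d_Hh,\beta)=-(h,\LA\omega_i,d\beta\RA),
\end{equation}
which proves (c).

For (d), we have $d_Hh=dh-\sum(\xi_ih)\zeta_i$, and therefore $\LA\omega_i,d\,d_Hh\RA=[\sigma_i,h]-4\xi_ih$. By \eqref{square} and \eqref{parts},
\[
\|Df\|^2=\|d_Hf\|^2+8\sum(f_j,\xi_if_k)-2\sum(f_j,[\sigma_i,f_k]).
\]
Finally, $(f,\curl f-2f)=-2\sum(f_j,\xi_if_k)$, because each $\xi_i$ is skew-adjoint.
\end{proof}

\subsection{Fiberwise Coulomb gauge}
We use a standard consequence of Uhlenbeck's compactness theorem and the local slice theorem \cite{uhlenbeck}, \cite[Chapters 7--8]{wehrheim}. Let $\Sigma$ be a round sphere of dimension 2 or 3, so that every flat connection on $\Sigma$ is trivial. If a connection on $\Sigma$ has $\sup|F|\le\delta$, with $\delta$ small enough, then there is a trivialization in which its connection form satisfies
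\begin{equation}\label{coulomb}
d^*a=0,\qquad\|a\|_{W^{1,4}(\Sigma)}\le C\delta .
\end{equation}
In particular, $\sup|a|\le C\delta$.

This trivialization is unique up to a constant element of $G$. Indeed, suppose that $a$ and $a'$ satisfy \eqref{coulomb} and $dg=ga'-ag$, in a faithful unitary representation. Then $|d^*dg|\le C\delta|dg|$, and the Poincar\'e inequality forces $dg=0$. The trivialization can be chosen to depend smoothly on local parameters, by the implicit function theorem, since $d^*d_a$ is invertible on functions of mean zero.

\begin{lemma}\label{lemma:gauge}
Let $A$ be a connection over $N$ with $|P|+|\gamma|+|S|\le\delta$, where $\delta$ is sufficiently small. Then the bundle can be identified with a pullback from $X$ in such a way that, on $M$,
\[
A=\pi^*B+\sum f_i\zeta_i+\beta ,
\]
where $B$ is a connection over $X$ and the following hold.
\begin{enumerate}
\item[(a)] The triple $f$ is coclosed, and the horizontal form $\beta$ has zero invariant part.
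\item[(b)] In Case B, the component of $f$ in the $2$-eigenspace of $\curl$ vanishes.
\item[(c)] We have $|f|+|\beta|+|\sigma|\le C\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fibers of $N\to X$ are round spheres. Their trivializations \eqref{coulomb} form a smooth principal $G$-bundle over $X$, whose pullback is the given bundle. Choose a connection $B$ on it. The vertical part $f$ of $A-\pi^*B$ is coclosed, and $|f|\le C\delta$. The invariant part of $\beta$ is the pullback of a 1-form on $X$, which we absorb into $B$. This gives (a).

In Case B, the form $\sum f_i\zeta_i$ is pulled back from $N$. Hence $f_1=0$, $\xi_1f_2=-2f_3$ and $\xi_1f_3=2f_2$. All three $f_i$ thus have mean zero on each fiber of $M$, which is (b).

Put $\alpha=\sum f_i\zeta_i+\beta$. By \eqref{structure} and Lemma \ref{lemma:operators}(c), the components of $\pi^*F_B+d\alpha$ are
\begin{equation}\label{linear}
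P'=\curl f,\qquad\gamma_i'=\scrL_i\beta-d_Hf_i,\qquad S'=\sigma+4f-D^*\beta,\qquad\Gamma'=\scrF\beta-Df .
\end{equation}
Those of $F_A$ differ from these by the components of $\frac12[\alpha\wedge\alpha]$.

To bound $\beta$, take a unit vector at a point of $X$, with horizontal lift $w$ along the fiber of $M$. The function $b=\beta(w)$ has mean zero on that fiber, and
\[
\xi_ib=\gamma_i(w)+d_Hf_i(w)-[f_i,b].
\]
The triple $d_Hf_i(w)$ is coclosed, since $w$ commutes with the $\xi_i$. Taking the divergence removes this term. The $L^4$ estimate for the Laplacian of the fiber then gives
\[
\|b\|_{W^{1,4}}\le C\delta+C\delta\|b\|_{L^4}.
\]
For small $\delta$, Sobolev embedding yields $|\beta|\le C\delta$.

Lastly, $D^*$ commutes with the $\scrL_i$, so $D^*\beta$ has zero invariant part. Therefore $\sigma$ is the invariant part of $S'-4f$, which is bounded by $C\delta$. Taking the invariant part is an average over the structure group of $M$, so $|\sigma|\le C\delta$.
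\end{proof}

\subsection{Control of the vertical curvature}

\begin{thm}\label{thm:estimate}
There exist $\delta_0,C_0>0$, depending only on $G$ and its inner product, as follows. Assume that $\frac16\le\kappa\le\frac14$ in Case A, or $\frac16\le\kappa\le\frac12$ in Case B. Then every connection over $N$ with $|P|+|\gamma|+|S|\le\delta_0$ satisfies
\[
\|P\|\le4\sqrt R,\qquad\|\gamma\|+\|S\|\le C_0\sqrt R .
\]
\end{thm}

\begin{proof}
Take the gauge of Lemma \ref{lemma:gauge}, with $\delta=\delta_0$. We first treat the linear quantities \eqref{linear}. Put
\[
U'=P'-\kappa S'=\curl f-4\kappa f+\kappa D^*\beta-\kappa\sigma,\qquad R'=\|U'\|^2+\kappa\|\Gamma'\|^2 .
\]
For an integer $m$, let $f_{(m)}$ and $U_{(m)}$ be the projections of $f$ and $U'$ to the coclosed $m$-eigenspace of $\curl$. Let $\beta_{(m)}$ and $\Gamma_{(m)}$ be the projections of $\beta$ and $\Gamma'$ to the $(m+2)$-eigenspace of $\scrF$. By Lemma \ref{lemma:operators}(b), $Df_{(m)}$ lies in the latter eigenspace. Hence
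\[
\Gamma_{(m)}=(m+2)\beta_{(m)}-Df_{(m)},\qquad(D^*\beta,f_{(m)})=(\beta_{(m)},Df_{(m)}).
\]

Suppose that $m\ne-2$. Then $\sigma$ does not contribute, and the terms containing $D$ cancel in the sum
\begin{equation}\label{cancel}
(U_{(m)},f_{(m)})+\kappa(\Gamma_{(m)},\beta_{(m)})=(m-4\kappa)\|f_{(m)}\|^2+\kappa(m+2)\|\beta_{(m)}\|^2 .
\end{equation}
If $m\le-3$, then $m-4\kappa$ and $m+2$ are both at most $m/3$. If $m\ge1$, then $m+2\ge m/3$. In this range we also have $m-4\kappa\ge m/3$ whenever $f_{(m)}\neq0$. For in Case A, $m\ge2$ and $\kappa\le\frac14$; in Case B, $m\ge3$ by Lemma \ref{lemma:gauge}(b), and $\kappa\le\frac12$. For $m=0$ and $m=-1$, both $f_{(m)}$ and $\beta_{(m)}$ vanish. Applying Cauchy-Schwarz to \eqref{cancel}, we obtain
\begin{equation}\label{mode}
m^2\big(\|f_{(m)}\|^2+\kappa\|\beta_{(m)}\|^2\big)\le9\big(\|U_{(m)}\|^2+\kappa\|\Gamma_{(m)}\|^2\big).
\end{equation}

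Now let $m=-2$. Here $\beta_{(-2)}=0$, so Lemma \ref{lemma:operators}(d) and Lemma \ref{lemma:gauge}(c) give
\[
\|\Gamma_{(-2)}\|^2=\|Df_{(-2)}\|^2\ge(16-C\delta_0)\|f_{(-2)}\|^2 .
\]
Since $\kappa\ge\frac16$, the inequality \eqref{mode} holds for this value of $m$ too, once $\delta_0$ is small.

Summing \eqref{mode} over $m$ yields
\begin{equation}\label{summed}
\|P'\|\le3\sqrt{R'},\qquad\|f\|+\|\beta\|+\|\scrF\beta\|\le C\sqrt{R'} .
\end{equation}
By Lemma \ref{lemma:operators}(a), $\sum\|\scrL_i\beta\|^2=(\beta,\scrF(\scrF-2)\beta)\le CR'$. Next, $\|Df\|\le\|\Gamma'\|+\|\scrF\beta\|\le C\sqrt{R'}$, so Lemma \ref{lemma:operators}(d) gives $\|d_Hf\|\le C\sqrt{R'}$. Thus $\|\gamma'\|\le C\sqrt{R'}$.

It remains to restore the quadratic term. By Lemma \ref{lemma:gauge}(c) and \eqref{summed},
\[
\|[\alpha\wedge\alpha]\|\le C\delta_0\big(\|f\|+\|\beta\|\big)\le C\delta_0\sqrt{R'} .
\]
Consequently,
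\[
\sqrt R\ge(1-C\delta_0)\sqrt{R'},\qquad\|P\|\le(3+C\delta_0)\sqrt{R'},\qquad\|\gamma\|\le C\sqrt{R'} .
\]
For small $\delta_0$, this proves the bounds on $P$ and $\gamma$. The bound on $S$ follows from $\kappa S=P-U$.
\end{proof}

\section{Monotonicity formulae}\label{sec:monotonicity}

Let $A$ be an instanton on $Y$. We now take $P,\gamma,S,\Gamma,U$ and $R$ to be those of $A_s$, with $\kappa=\kappa(s)$ given by \eqref{kappa}. Define
\begin{equation}\label{Tdef}
T(s)=\int_M\sum\zeta_i\wedge\omega_i\wedge\LA F_{A_s}\wedge F_{A_s}\RA=2(P,S)+\|\gamma\|^2-\|\Gamma\|^2 ,
\end{equation}
where the second expression comes from \eqref{alg3}.

\begin{prop}\label{prop:monotone}
For all $s>0$,
\begin{align}
s\,\frac{dT}{ds}&=\frac4\kappa\Big(R+(6\kappa-1)(U,P)\Big),\label{mono1}\\
\frac1s\,\frac{d}{ds}\big(s^2T\big)&=4\kappa\|S-3P\|^2+12(2-3\kappa)\|P\|^2+2\|\gamma\|^2+2\|\Gamma\|^2 .\label{mono2}
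\end{align}
\end{prop}

\begin{proof}
The $s$-derivative of $\LA F\wedge F\RA$ is $2\,d\LA\partial_sA\wedge F\RA$. By Stokes's theorem and \eqref{dtheta},
\[
\frac{dT}{ds}=2\int_M\Big(12\,\vol_H-2\sum\zeta_{jk}\wedge\omega_i\Big)\wedge\LA\partial_sA\wedge F\RA .
\]
Substituting \eqref{flow} and using \eqref{alg1} and \eqref{alg2}, we get
\begin{equation}\label{Tprime}
s\,\frac{dT}{ds}=4(U,6P-S)+4\|\Gamma\|^2 .
\end{equation}
Since $\kappa(6P-S)=U+(6\kappa-1)P$, this is \eqref{mono1}. Adding twice \eqref{Tdef} to \eqref{Tprime} gives
\[
2T+s\,\frac{dT}{ds}=24\|P\|^2-24\kappa(P,S)+4\kappa\|S\|^2+2\|\gamma\|^2+2\|\Gamma\|^2 ,
\]
and completing the square gives \eqref{mono2}.
\end{proof}

\begin{lemma}\label{lemma:positive}
Either $A$ is isomorphic to the pullback of an ASD connection on $X$, or $T(s)>0$ for all sufficiently large $s$.
\end{lemma}

\begin{proof}
The map $[0,\infty)\times M\to Y$ is smooth, so $T$ is bounded near $s=0$. Because $0<\kappa<\frac12$, the right side of \eqref{mono2} is nonnegative, and it vanishes only when $P$, $S$ and $\gamma$ all do. Thus $s^2T$ is nondecreasing and tends to zero with $s$.

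If $T$ is not eventually positive, it follows that $P$, $S$ and $\gamma$ vanish for every $s$. Then $\partial_sA=0$ by \eqref{flow}, and so $F_A^v=0$ on $Y$. Radial parallel transport identifies $A$ with the pullback of its restriction to the zero section. This restriction is ASD because $S=0$.
\end{proof}

\section{Classification}\label{sec:global}

\subsection{Proof of Theorem \ref{thm:main}}
By \eqref{compare}, we can choose $\eps$ so that the hypothesis implies
\begin{equation}\label{small}
\sup_M\big(|P|+|\gamma|+|S|\big)\le\delta_0\qquad\text{for all sufficiently large }s .
\end{equation}
We shall use only \eqref{small}. By \eqref{Tdef}, it implies that $T$ is bounded as $s\to\infty$.

For large $s$, the value $\kappa(s)$ lies in $[\frac16,\frac15]$ in Case A and in $[\frac16,\frac12]$ in Case B, so Theorem \ref{thm:estimate} applies to $A_s$. In Case A, we have $0\le6\kappa-1\le\frac15$, and hence
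\[
|(6\kappa-1)(U,P)|\le\tfrac15\cdot\sqrt R\cdot4\sqrt R=\tfrac45R .
\]
In Case B, we have $(U,P)=0$, since $U_1=0$ and $P_2=P_3=0$. In either case, \eqref{mono1} gives
\[
s\,\frac{dT}{ds}\ge4R .
\]
On the other hand, \eqref{Tdef} and Theorem \ref{thm:estimate} give
\[
T\le2\|P\|\,\|S\|+\|\gamma\|^2\le(8C_0+C_0^2)R .
\]
So there is a constant $\eta>0$ such that $s\,dT/ds\ge\eta T$ for all large $s$.

If $A$ were not a pullback, Lemma \ref{lemma:positive} would give a large $s_0$ with $T(s_0)>0$. Then $T(s)\ge T(s_0)(s/s_0)^\eta$ for $s\ge s_0$, contradicting the boundedness of $T$.\qed

\subsection{Proof of Theorem \ref{thm:link}}
An instanton on $N$ satisfies \eqref{static}, with $\kappa=\frac15$ in Case A and $\kappa=\frac12$ in Case B. Thus $R=0$ and $S=P/\kappa$. For small $\eps$, Theorem \ref{thm:estimate} applies and shows that $P$, $\gamma$ and $S$ vanish.

The fibers of $N$ are simply connected and $A$ is flat on them. Its parallel frames along the fibers therefore form a bundle over $X$. Since $\gamma=0$, the connection descends to this bundle, and since $S=0$, it is ASD.\qed

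\subsection{Proof of Corollary \ref{cor:moduli}}
We begin with (b). An isomorphism between $\pi^*B$ and $\pi^*B'$ is constant along the fibers, so it descends to $X$. Hence pullback is injective on isomorphism classes. By Theorem \ref{thm:link}, its image is defined both by the closed condition $F^v=0$ and by the open condition $\sup|F^v|<\eps$.

For (a), the pullback of $B$ to $Y$ solves \eqref{flow}, which gives existence. Conversely, suppose that $A$ is asymptotic to $\pi^*B$. Then $P$, $\gamma$ and $S$ tend uniformly to zero, so \eqref{small} holds, and $A\cong\pi^*B'$ for some ASD connection $B'$. Now $\pi^*B$ is a $C^1$ limit of connections on $N$ that are isomorphic to $\pi^*B'$. These isomorphisms subconverge, because $G$ is compact. Thus $\pi^*B\cong\pi^*B'$, and $B\cong B'$.

Part (c) follows from (a) and (b).\qed

\subsection{Discussion}
On the two $\G_2$-manifolds, the pointwise hypothesis can be replaced by an integral one along a sequence of radii. In Case B, \eqref{mono1} says that $s\,dT/ds=4R/\kappa\ge0$ for all $s$. The level sets $\Sigma_r$ of $r$ have volume comparable to $r^6$, so \eqref{compare} gives $T\le Cr^{-2}\int_{\Sigma_r}|F_A^v|^2$ for $r\ge1$. By Lemma \ref{lemma:positive}, every instanton on $\Lambda^2_+(X)$ that is not a pullback therefore satisfies
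\[
\liminf_{r\to\infty}\ r^{-2}\int_{\Sigma_r}|F_A^v|^2>0 .
\]

We have not classified the instantons whose limits lie in other components of $\scrM(N)$, such as those of Example \ref{ex:clarke}, and we do not know the optimal value of $\eps$.

\appendix

\section{The torsion of the structures}

We verify the constants used in \S\ref{sec:equations}. By \eqref{dtheta}, the form $\psi_{a,v}$ is closed, and
\[
d\phi_{a,v}=2a(a^2+v^2)\sum\zeta_{jk}\wedge\omega_i-12av^2\,\vol_H .
\]
This is a multiple of $\psi_{a,v}$ exactly when $v^2=5a^2$, that is, $\kappa=1/5$.

For \eqref{spin7}, we have $d\Phi=ds\wedge(p\,d\phi_{ps,v}+\partial_s\psi_{ps,v})$. This vanishes if and only if
\[
\frac{d}{ds}v^2=6sp^2,\qquad\frac{d}{ds}(p^2v^2)=2sp^4,
\]
and the given functions satisfy both equations.

For \eqref{g2}, we have $u^2v^2=1/8$ and
\begin{align*}
\phi&=4u^3\rho^2\,d\rho\wedge\zeta_{23}-uv^2\,d(\rho\,\omega_1),\\
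*\phi&=(1+\rho^2)\vol_H-\tfrac12\rho^2\,\zeta_{23}\wedge\omega_1+\tfrac14\rho\,d\rho\wedge(\zeta_2\wedge\omega_2+\zeta_3\wedge\omega_3).
\end{align*}
The structure equations give
\[
d\zeta_{23}=-d\omega_1,\qquad d(\zeta_2\wedge\omega_2+\zeta_3\wedge\omega_3)=8\,\vol_H-4\,\zeta_{23}\wedge\omega_1 .
\]
The second identity shows that $*\phi$ is closed. The first shows that $\phi$ is closed if and only if $\frac{d}{d\rho}(uv^2)=4u^3\rho$, which also holds.

\end{document}
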